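\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Riesz transforms and Littlewood-Paley-Stein functionals on arbitrary connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a connected sum of complete Riemannian manifolds $M_1,\dots,M_k$ and let $p\in(2,\infty)$. We prove that the Riesz transform is bounded on $L^p(M)$ {\it if and only if} it is bounded on every $L^p(M_i)$ and the resolvents of the $M_i$ satisfy an explicit condition of Muckenhoupt type. Nothing is assumed about curvature, volume growth or heat kernels, and parabolic summands are allowed. When the summands have bounded Riesz transforms, the same condition with one exponent changed characterizes the boundedness of the vertical Littlewood-Paley-Stein functional on $M$. We deduce that for every $p>2$ there is a manifold on which this functional is bounded on $L^p$ and the Riesz transform is not. This answers a question of Cometx and Ouhabaz. We also deduce that the boundedness of the Riesz transform on a connected complete manifold is invariant under all compact changes of metric and topology.
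\end{abstract}

\section{Introduction}

Consider a complete Riemannian manifold $M$, with gradient $\nabla$ and non-negative Laplace-Beltrami operator $\Delta$. R.~Strichartz \cite{Str} asked for which $M$ and $p$ the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p(M)$, that is,
\begin{equation}\tag{$R_p$}
\|\nabla u\|_p\le C\,\|\Delta^{1/2}u\|_p\qquad\forall u\in C_c^\infty(M).
\end{equation}
Two related properties are the boundedness of the vertical Littlewood-Paley-Stein functional,
\begin{equation}\tag{$H_p$}
\Big\|\Big(\int_0^\infty|\nabla e^{-t\Delta}f|^2\,dt\Big)^{1/2}\Big\|_p\le C\,\|f\|_p,
\end{equation}
and the gradient estimate
\begin{equation}\tag{$G_p$}
\|\sqrt t\,\nabla e^{-t\Delta}f\|_p\le C\,\|f\|_p\qquad\forall t>0.
\end{equation}
Th.~Cometx and E.M.~Ouhabaz \cite{CO} established the chain
\[
(R_p)\ \Longrightarrow\ \{\sqrt t\,\nabla e^{-t\Delta},\ t>0\}\text{ is $\mathcal R$-bounded on }L^p\ \Longleftrightarrow\ (H_p)\ \Longrightarrow\ (G_p)
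\]
and asked whether the first arrow can be reversed. For $p\in(1,2]$ it can, because $(R_p)$ always holds. This was conjectured by Th.~Coulhon and X.T.~Duong \cite{CD03} and recently proved by R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL}. From now on $p>2$.

In this range the basic obstruction is gluing. It was found in \cite{CD99} that $(R_p)$ fails on $\RR^n\#\RR^n$ for $p>n$. G.~Carron, Th.~Coulhon and A.~Hassell \cite{CCH} showed that the exact range is $p<n$ when $n\ge3$, and they raised the problem of deciding when $(R_p)$ is preserved by connected sums and by compact perturbations.

Let us review what is known about this problem. Carron \cite{Car} proved stability for $2<p<\nu$ under a lower Ricci bound and a Sobolev inequality of dimension $\nu>3$. Under assumptions of the same kind, B.~Devyver \cite{Dev} brought out the role of $p$-hyperbolicity and treated manifolds with one end. R.~Jiang \cite{Jiang} obtained gluing results under volume doubling, a Gaussian upper bound and Poincar\'e inequalities on the ends. Perturbations of the metric are studied in \cite{CDun,JL}. For ends which are products of a Euclidean space and a compact manifold, the range of $(R_p)$ is determined in \cite{HS19,HNS}. When the Euclidean factors have dimension at least three, the ranges of the resolvent forms of $(H_p)$ and $(G_p)$ are determined in \cite{BS,SS}. H.~Sharma and A.~Sikora \cite{SS} observed that $(G_p)$ does not imply $(H_p)$ on these manifolds, whereas $(H_p)$ and $(R_p)$ have the same range. For recent results under a Sobolev inequality and an integral curvature condition, see D.~He \cite{He}.

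Here we solve the gluing problem with no assumption on the summands. Let $M$ be a connected sum of complete manifolds $M_1,\dots,M_k$. Fix $0\le\theta_i\in C_c^\infty(M_i)$ with $\int\theta_i=1$, let $q=\frac p{p-1}$ and set, with the Laplacian of $M_i$,
\begin{equation}\label{abg}
\begin{gathered}
a_i(t):=\sqrt t\,\|(I+t\Delta)^{-1}\theta_i\|_p,\qquad b_i(t):=\sqrt t\,\|(I+t\Delta)^{-1}\theta_i\|_q,\\
g_i(t):=t\,\langle(I+t\Delta)^{-1}\theta_i,\theta_i\rangle,\qquad
w_{il}:=\frac{g_i^{-1}g_l^{-1}}{g_1^{-1}+\dots+g_k^{-1}}.
\end{gathered}
\end{equation}
These quantities involve no gradient. For two summands, $w_{12}=(g_1+g_2)^{-1}$. Given $s\in(1,\infty]$, we consider the condition that for all $i\ne l$,
\begin{equation}\tag{$A_s$}
\sup_{T>1}\ \|a_i+a_l\|_{L^p((1,T),\frac{dt}t)}\ \|w_{il}\,(b_i+b_l)\|_{L^s((T,\infty),\frac{dt}t)}<\infty.
\end{equation}
Our main result is Theorem \ref{main}. It states that $(R_p)$ on $M$ forces $(R_p)$ on every $M_i$, and that when every $M_i$ satisfies $(R_p)$,
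\begin{align*}
M\text{ satisfies }(R_p)&\iff (A_s)\text{ holds with }s=\tfrac p{p-1},\\
M\text{ satisfies }(H_p)&\iff (A_s)\text{ holds with }s=\tfrac{2p}{p-2},\\
M\text{ satisfies }(G_p)&\iff (A_s)\text{ holds with }s=\infty.
\end{align*}

Three consequences are drawn in Section \ref{sec-ex}. First, two connected complete manifolds which are isometric outside compact sets satisfy $(R_p)$ for the same values of $p$. Secondly, a connected sum of at least two non-parabolic manifolds satisfies $(R_p)$ if and only if each summand satisfies $(R_p)$ and is $p$-hyperbolic. Thirdly, {\it for every $p>2$ there is a manifold which satisfies $(H_p)$ but not $(R_p)$}, and it has non-negative sectional curvature outside a compact set. The question of Cometx and Ouhabaz therefore has a negative answer. In these examples the two properties differ at the single exponent $p$.

The proof compares the resolvents of $M$ and of the $M_i$. At low energy they differ, up to summable errors, by an operator of finite rank which describes the flux through the junction. Parametrices with such a leading term come from \cite{CCH,HS19}, where they rely on explicit kernels. We obtain the flux from a conservation law instead. Summing the fluxes over dyadic scales leads to a weighted Hardy inequality, and the three properties correspond to summation in $\ell^1$, $\ell^2$ and $\ell^p$. In the absence of kernel bounds, the contributions of different scales are separated by an inequality of Wolff type, which we derive from positivity and the holomorphic functional calculus.

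\medskip
\noindent{\bf Notation.} Manifolds are smooth and have no boundary. Throughout, $2<p<\infty$ and $q=\frac p{p-1}$. We write $\langle f,h\rangle=\int fh$, and $[\Delta,\chi]u=u\,\Delta\chi-2\nabla\chi\cdot\nabla u$. Families indexed by $j\in\ZZ$ have finitely many non-zero terms. The constants $C,c$ may depend on $p$, on the manifolds and on fixed auxiliary sets and functions, but never on the scale $j$ or on the family.

\section{Preliminary results}\label{sec-prel}

In this section $X$ is any connected complete manifold, possibly compact.

By \cite{Str}, $C_c^\infty(X)$ is a core for $\Delta$ on $L^\alpha(X)$, $1<\alpha<\infty$. Hence $(R_p)$ extends to the domain of $\Delta^{1/2}$. Moreover, if $u,f\in L^p$, $\lambda>0$ and $(\lambda+\Delta)u=f$ in the sense of distributions, then $u=(\lambda+\Delta)^{-1}f$. The theorem of \cite{CJLL}, which is classical for compact $X$, and its dual form (see \cite{CD03}) read
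\begin{equation}\label{CD}
\|\nabla u\|_q\le C\,\|\Delta^{1/2}u\|_q,\qquad \|\Delta^{1/2}u\|_p\le C\,\|\nabla u\|_p.
\end{equation}

We fix a sector $\Sigma=\{z\neq0:|\arg z|<\omega\}$ with $\omega<\frac\pi2$ close enough to $\frac\pi2$. Then $\|F(\Delta)\|_{\alpha\to\alpha}\le C\sup_\Sigma|F|$ for $F\in H^\infty(\Sigma)$ and $q\le\alpha\le2p$ (see \cite{Cow}), and bounded subsets of $H^\infty(\Sigma)$ give $\mathcal R$-bounded sets of operators on $L^p$ (see \cite{KW}). All functions $F$ used below have a limit at $0$, and $F(\Delta)1=F(0)$ if $X$ has finite volume.

For a family $(\xi_j)$ of functions or vector fields we set
\[
\cN_1(\xi_j):=\max_{\pm}\Big\|\sum_j\pm\xi_j\Big\|_p,\qquad
\cN_r(\xi_j):=\Big\|\Big(\sum_j|\xi_j|^r\Big)^{1/r}\Big\|_p\quad(r=2,\,p).
\]
The letter $r$ always denotes one of $1,2,p$. By the Khintchine and Minkowski inequalities,
\[
\cN_p\le\cN_2\le C\cN_1,\qquad \cN_r(\xi_j)\le\Big(\sum_j\|\xi_j\|_p^r\Big)^{1/r}.
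\]
If $\sum_j|F_j|\le C$ on $\Sigma$, then the operators $\sum\pm F_j(\Delta)$ are uniformly bounded on $L^p$ and $L^q$. The Khintchine inequality and duality give
\begin{equation}\label{sq}
\cN_2(F_j(\Delta)f)\le C\,\|f\|_p,\qquad \Big\|\sum_jF_j(\Delta)f_j\Big\|_p\le C\,\cN_2(f_j).
\end{equation}
For $j\in\ZZ$ let
\[
R_j:=(4^{-j}+\Delta)^{-1},\qquad T_j:=2^{-j}\nabla R_j,\qquad \psi_j(z):=\frac{\sqrt z}{4^{-j}+z}.
\]
Thus $\Delta^{1/2}R_j=\psi_j(\Delta)$, and on $\Sigma$ we have
\begin{equation}\label{psi}
\sum_j2^{-j}|\psi_j(z)|\le C,\qquad |\psi_j(z)-\psi_{j-1}(z)|\le C\,2^j\frac{|4^jz|^{1/2}}{(1+|4^jz|)^2}.
\end{equation}
In particular, if $X$ satisfies $(R_p)$, then for all scalars $\beta_j$,
\begin{equation}\label{beta}
\cN_1(\beta_jT_jf)\le C\sup_j|\beta_j|\,\|f\|_p.
\end{equation}

In order to treat the three properties together, we denote $(R_p)$, $(H_p)$, $(G_p)$ by $(P_1)$, $(P_2)$, $(P_p)$, respectively.

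\begin{proposition}\label{dyadic}
The manifold $X$ satisfies $(P_r)$ if and only if, for all families $(f_j)$ in $L^p(X)$,
\begin{equation}\label{Pr}
\cN_r(T_jf_j)\le C\,\cN_2(f_j).
\end{equation}
If $r\in\{1,2\}$ and $(P_r)$ holds, then also $\cN_r((T_jf)_{j\in I})\le C\|f\|_p$ for all finite $I\subset\ZZ$.
\end{proposition}

\begin{proof}
Let $r=1$. Both estimates follow from $(R_p)$, \eqref{sq} and \eqref{psi}. Conversely, the numbers $4^{-j}\psi_j(z)^2=(4^jz+2+(4^jz)^{-1})^{-1}$ lie in $\Sigma$, so their sum $\Psi(z)$ over $j\in\ZZ$ satisfies $|\Psi|\ge c$. Given $u\in C_c^\infty$, put $f_j=(2^{-j}\psi_j/\Psi)(\Delta)\Delta^{1/2}u$. Then $\cN_2((f_j)_{|j|\le n})\le C\|\Delta^{1/2}u\|_p$, and $\sum_{|j|\le n}2^{-j}R_jf_j$ converges in $L^p$ to $u$ minus a constant. Hence \eqref{Pr} implies $(R_p)$.

Let $r=2$. By \cite[Theorem 3.1 and Proposition 2.2]{CO}, for any fixed $\delta>\frac12$, property $(H_p)$ is equivalent to the $\mathcal R$-boundedness of $\{\sqrt t\,\nabla(I+t\Delta)^{-\delta},\ t>0\}$. For $\delta=1$ and $t=4^j$ this is \eqref{Pr}. The other values of $t$ follow because the functions $\frac{1+4^jz}{1+tz}$, $4^j\le t\le4^{j+1}$, are uniformly bounded on $\Sigma$. For the last assertion we write
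\[
T_j=\sum_{m\ge0}2^{-m}\big(T_{j+m}-\tfrac12T_{j+m+1}\big),\qquad
T_j-\tfrac12T_{j+1}=2^j\nabla(I+4^j\Delta)^{-3/4}\eta(4^j\Delta),
\]
where $\eta(z)=3z(1+z)^{-1/4}(1+4z)^{-1}$. We conclude by the case $\delta=\frac34$ and \eqref{sq}.

For $r=p$, \eqref{Pr} means that the $T_j$ are uniformly bounded. This is equivalent to $(G_p)$ by the Laplace transform and the analyticity of the semigroup.
\end{proof}

On compact sets and at low energy, $\cN_r$ controls the $\ell^r$-sum of the norms.

\begin{lemma}\label{local}
Let $U\subset X$ be relatively compact. For all families $(f_j)_{j\ge0}$,
\[
\Big(\sum_j\|T_jf_j\|_{L^p(U)}^r\Big)^{1/r}\le C\Big(\cN_r(T_jf_j)+\sup_j\|f_j\|_p\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $U\Subset B\Subset B'$ are concentric coordinate balls. The function $u_j=2^{-j}R_jf_j$ satisfies $\|\Delta u_j\|_p\le2^{1-j}\|f_j\|_p$. Solving a Dirichlet problem on $B'$, we write $u_j=h_j+z_j$, with $h_j$ harmonic and $\sum_j\|\nabla z_j\|_{L^p(B')}\le C\sup_j\|f_j\|_p$. Interior estimates for harmonic functions give
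\[
\sum_j\|\nabla h_j\|_{L^p(U)}^r\le C\int_B\sum_j|\nabla h_j|^r.
\]
If $r=2$ or $r=p$, H\"older's inequality finishes the proof. If $r=1$, we use that $T_xX$ has finite dimension. For $x\in B$,
\[
\sum_j|\nabla h_j(x)|\le C\max_\pm\Big|\nabla\sum_j\pm h_j(x)\Big|\le C\max_\pm\Big\|\nabla\sum_j\pm h_j\Big\|_{L^p(B')}.\qedhere
\]
\end{proof}

Now fix $0\le\theta\in C_c^\infty(X)$ with $\int\theta=1$, and define $a,b,g$ as in \eqref{abg}. Then
\[
a(4^j)=2^{-j}\|R_j\theta\|_p,\qquad b(4^j)=2^{-j}\|R_j\theta\|_q,\qquad g(4^j)=\langle R_j\theta,\theta\rangle.
\]
By the spectral theorem, $g(t)$ is non-decreasing and $g(t)/t$ is non-increasing.

\begin{lemma}\label{compact}
Let $U\subset X$ be relatively compact, let $j\ge0$ and $g=g(4^j)$, and let $e\in L^p$ be supported in $U$.\\
1) We have $|R_j\theta-g|+|\nabla R_j\theta|\le C$ on $U$, and $\|R_j\theta\|_\alpha\le C\,g^{1-1/\alpha}\,4^{j/\alpha}$ for $1\le\alpha\le\infty$.\\
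2) We have $\|\nabla R_je\|_{L^p(U)}\le C\|e\|_p$.\\
3) Suppose that $X$ satisfies $(R_p)$. Then $\|\nabla R_j\theta\|_p\le Cg$. If $\int e=0$, then also $\|\nabla R_je\|_p\le C\|e\|_p$.
\end{lemma}

\begin{proof}
We enlarge $U$ so that it is a smooth connected open set containing $\operatorname{supp}\theta$.

1) Let $h=R_j\theta$. Since $0\le4^{-j}h\le\|\theta\|_\infty$, we have $|\Delta h|\le\|\theta\|_\infty$. Let $m$ be the maximum of $h$ on $\operatorname{supp}\theta$. Testing the equation with $(h-m)_+$ shows that $h\le m$ on $X$. The function $m-h$ is non-negative, has bounded Laplacian and vanishes at a point of $\operatorname{supp}\theta$. By the Harnack inequality with bounded right-hand side \cite[Theorems 8.17 and 8.18]{GT}, it is bounded on every compact set, uniformly in $j$. So is its gradient, by interior estimates. Averaging against $\theta$ gives $|m-g|\le C$, and the first assertion follows. Since $g\ge g(1)>0$, we get $\|h\|_\infty\le Cg$. We interpolate with $\|h\|_1\le4^j$.

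2) By 1), we may subtract a multiple of $\theta$ and assume that $\int e=0$. For $u=R_je$, the Poincar\'e inequality on $U$ yields $\|\nabla u\|_2^2\le|\langle e,u\rangle|\le C\|e\|_p\|\nabla u\|_2$. In addition, $\|\Delta u\|_p\le2\|e\|_p$. It remains to apply interior $L^p$ estimates to $u$ minus its mean over $U$.

3) We have $\|\Delta^{1/2}h\|_2^2\le g$. The formula $\Delta^{1/2}h=c\int_0^\infty(h-e^{-t\Delta}h)\,t^{-3/2}dt$ gives $\|\Delta^{1/2}h\|_\infty^2\le C\|h\|_\infty\|\Delta h\|_\infty\le Cg$. Hence $\|\nabla h\|_p\le Cg^{1/2}\le Cg$. If $\int e=0$ and $\gamma\in L^q$, the Poincar\'e inequality and \eqref{CD} give
\[
|\langle e,\Delta^{1/2}R_j\gamma\rangle|\le C\|e\|_p\|\nabla\Delta^{1/2}R_j\gamma\|_q\le C\|e\|_p\|\Delta R_j\gamma\|_q\le C\|e\|_p\|\gamma\|_q.
\]
Thus $\|\Delta^{1/2}R_je\|_p\le C\|e\|_p$, and we apply $(R_p)$.
\end{proof}

The last result of this section is modelled on the inequalities of Muckenhoupt-Wheeden and Wolff for potentials of positive measures (see \cite[Chapters 3 and 4]{AH}).

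\begin{proposition}\label{wolff}
Suppose that $X$ satisfies $(R_p)$. For all families of real numbers $(\nu_j)_{j\ge0}$,
\[
\cN_r(\nu_j\nabla R_j\theta)^p\le C\sum_{j\ge0}a(4^j)^p\Big(\sum_{m\ge j}|\nu_m|^r\Big)^{p/r}.
\]
\end{proposition}

\begin{proof}
Set $F=\sum_j\nu_j\psi_j$ and $N_j=\sup_{m\ge j}|\sum_{n\ge m}\nu_n|$. We claim that
\begin{equation}\label{W}
\|F(\Delta)\theta\|_p^p\le C\sum_{j\ge0}a(4^j)^pN_j^p.
\end{equation}
Together with $(R_p)$, this gives the case $r=1$. For $r=p$ we apply it to each term separately. For $r=2$ we apply it with random signs and use the inequalities of Khintchine and Doob.

To prove \eqref{W} we may assume that $N_0>0$. Let $c_j=2^jN_j$. Put $j_0=0$, and let $j_{n+1}$ be the least $j$ with $c_j>2c_{j_n}$, as long as there is one. This process stops after finitely many steps. Define
\[
\varphi_0(z)=c_0,\qquad \varphi_n(z)=\frac{c_{j_n}}{1+4^{j_n}z}\quad(n\ge1).
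\]
Fix $z\in\Sigma$. Let $j\ge0$ be the largest integer with $4^j|z|\le1$, or $j=0$ if $|z|>1$. Let $n^*$ be the largest $n$ with $j_n\le j$, and put $c^*=c_{j_{n^*}}$. Then $c_m\le2c^*$ for $m\le j$. Since $(N_m)$ is non-increasing, $c_m\le2^{m-j+1}c^*$ for $m>j$, and for these $m$ we have $4^m|z|>4^{m-j-1}$. Summation by parts and \eqref{psi} give
\[
|F(z)|\le N_0|\psi_0(z)|+\sum_{m\ge1}N_m|\psi_m(z)-\psi_{m-1}(z)|\le Cc^*.
\]
The same bounds and the geometric growth of $(c_{j_n})$ give $\sum_n|\varphi_n(z)|\le Cc^*$. On the other hand $|\varphi_{n^*}(z)|\ge c^*/2$, and the numbers $\varphi_n(z)^2$ lie in a common sector of opening $2\omega<\pi$. Therefore $|\sum_n\varphi_n(z)^2|\ge c\,(c^*)^2$.

Let $H$ be either $F$ or $\sum_n\varphi_n$. We have shown that $H=\sum_nF_n\varphi_n$, where the functions $F_n=H\varphi_n/\sum_m\varphi_m^2$ satisfy $\sum_n|F_n|\le C$ on $\Sigma$. With $h_n=\varphi_n(\Delta)\theta$, it follows from \eqref{sq} that
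\[
\|F(\Delta)\theta\|_p+\Big\|\sum_nh_n\Big\|_p\le C\,\cN_2(h_n).
\]
The functions $h_n$ are non-negative, so
\[
\cN_2(h_n)^2\le\Big\|\sum_nh_n\Big\|_p\,\big\|\sup_nh_n\big\|_p\le C\,\cN_2(h_n)\,\cN_p(h_n).
\]
Hence $\|F(\Delta)\theta\|_p\le C\cN_p(h_n)$. Finally, $\|h_n\|_p=N_{j_n}a(4^{j_n})$ for $n\ge1$, and $\|h_0\|_p\le CN_0\,a(1)$. This proves \eqref{W}.
\end{proof}

\section{Riesz transforms and Littlewood-Paley-Stein inequalities on connected sums}\label{sec-main}

Let $M_1,\dots,M_k$, $k\ge1$, be connected complete manifolds. A connected complete non-compact manifold $M$ is called a {\it connected sum} of $M_1,\dots,M_k$ if there are smooth compact domains $K\subset M$ and $K_i\subset M_i$ such that the closure of $M\setminus K$ is isometric to the disjoint union of the closures of the $M_i\setminus K_i$. The sets $M_i\setminus K_i$ may be disconnected or empty.

\begin{theorem}\label{main}
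Let $M$ be a connected sum of $M_1,\dots,M_k$ and let $p\in(2,\infty)$.\\
1) The manifold $M$ satisfies $(R_p)$ if and only if every $M_i$ satisfies $(R_p)$ and $(A_s)$ holds with $s=\frac p{p-1}$.\\
2) Suppose that every $M_i$ satisfies $(R_p)$. Then $M$ satisfies $(H_p)$ if and only if $(A_s)$ holds with $s=\frac{2p}{p-2}$, and $M$ satisfies $(G_p)$ if and only if $(A_\infty)$ holds.
\end{theorem}

In all three cases the exponent attached to $(P_r)$ is given by
\[
\frac1s=\frac1r-\frac1p,
\]
and $s$ has this meaning from now on. The theorem is the conjunction of Propositions \ref{suff}, \ref{nec} and \ref{cut}. The first of them is proved in this section.

The functions in \eqref{abg} change by a bounded factor when $t$ is multiplied by a number in $[1,4]$. Hence $(A_s)$ is equivalent to
\begin{equation}\label{Adisc}
\sup_{J\ge0}\ \big\|\big((a_i+a_l)(4^j)\big)_{0\le j\le J}\big\|_{\ell^p}\,\big\|\big((w_{il}(b_i+b_l))(4^j)\big)_{j\ge J}\big\|_{\ell^s}<\infty\qquad(i\ne l).
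\end{equation}

Let $M'$ be the disjoint union of the $M_i$. We write $R_j'$ and $T_j'$ for the operators on $M'$. After enlarging the compact domains, we may assume that $\operatorname{supp}\theta_i\subset K_i$. We identify $M\setminus K$ with $M'\setminus\bigcup K_i$. Fix a smooth function $0\le\chi\le1$ which vanishes near $K$ and equals $1$ outside a compact set. Functions of the form $\chi f$ are regarded as functions on both $M$ and $M'$. We also fix smooth, connected, relatively compact open sets $U\subset M$ and $U_i\subset M_i$, such that $U$ and $U'=\bigcup U_i$ contain the support of $1-\chi$ and coincide outside the compact domains.

High energies cause no difficulty.

\begin{lemma}\label{high}
Let $(X,Y)$ be $(M,M')$ or $(M',M)$. If each component of $Y$ satisfies $(R_p)$, then \eqref{Pr} holds on $X$ with $r=1$ for families $(f_j)_{j<0}$.
\end{lemma}

\begin{proof}
Let $u_j=R_jf_j$ on $X$. We have $\|u_j\|_p\le4^j\|f_j\|_p$ and $\|\Delta u_j\|_p\le2\|f_j\|_p$. Interior estimates and interpolation give $\|[\Delta,\chi]u_j\|_p\le C2^j\|f_j\|_p$. On $Y$,
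\[
\chi u_j=R_j\big(\chi f_j+[\Delta,\chi]u_j\big),
\]
and the family in parentheses has $\cN_2$-norm at most $C\cN_2(f_j)$. Proposition \ref{dyadic} on $Y$ gives the desired bound for $2^{-j}\nabla(\chi u_j)$. We treat $(1-\chi)u_j$ in the same way, on a compact manifold which contains an isometric copy of a neighbourhood of $\operatorname{supp}(1-\chi)$. On such a manifold $(R_p)$ is classical.
\end{proof}

We turn to $j\ge0$. All of $g_i,w_{il},a_i,b_i$ are evaluated at $4^j$ when no argument is shown. For $f\in L^p(M')$ set
\begin{equation}\label{flux}
v_i:=\langle f,R'_j\theta_i\rangle,\qquad \bar v:=\frac{\sum_iv_i/g_i}{\sum_i1/g_i},\qquad
\nu_{i,j}(f):=\frac{\bar v-v_i}{g_i}=\sum_{l\ne i}w_{il}(v_l-v_i).
\end{equation}
The number $\nu_{i,j}(f)$ is the current which enters $M_i$ when sources with potentials $v_1,\dots,v_k$ and resistances $g_1,\dots,g_k$ are joined at one node. The leading term of the parametrix will be
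\[
S_jf:=2^{-j}\sum_i\nu_{i,j}(f)\,\nabla R_j'\theta_i.
\]

\begin{lemma}\label{param}
Let $j\ge0$, $f\in L^p(M)$ and $u=R_jf$. Let $u_U$ be the mean of $u$ over $U$. Define $\tilde u:=\chi u+(1-\chi)u_U$ on $M'$, and put
\[
\epsilon:=\|\nabla u\|_{L^p(U)}+\|f\|_p,\qquad \nu_i:=\nu_{i,j}(\chi f).
\]
1) We have $\tilde u=R_j'(\chi f+e)$, where $e$ is supported in $U'$ and $\|e\|_p+\|\nabla\tilde u\|_{L^p(U')}\le C\epsilon$.\\
2) We have $\epsilon\le C\big(\|f\|_p+\|\nabla R_j'(\chi f)\|_{L^p(U')}+\sum_i|\nu_i|\big)$.\\
3) If every $M_i$ satisfies $(R_p)$, there are numbers $\beta_i$ with $|\beta_i|\le C\|f\|_p$ such that
\[
\Big\|\nabla\tilde u-\nabla R'_j(\chi f)-\sum_i(\nu_i+\beta_i)\nabla R_j'\theta_i\Big\|_{L^p(M')}\le C\epsilon.
\]
\end{lemma}

\begin{proof}
Let $\lambda=4^{-j}$, and let $v_i,\bar v$ be associated with $\chi f$ by \eqref{flux}. Since the normalized resolvents are contractions, $\lambda|u_U|+\lambda|\bar v|\le C\|f\|_p$.

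1) A direct computation gives $(\lambda+\Delta)\tilde u=\chi f+e$ with
\[
e=\lambda u_U(1-\chi)+[\Delta,\chi](u-u_U).
\]
The estimates follow from the Poincar\'e inequality on $U$.

2) Let $u^0=R_j'(\chi f+\sum_i\nu_i\theta_i)$. By \eqref{flux}, $\langle u^0,\theta_i\rangle=v_i+g_i\nu_i=\bar v$ for every $i$. The Poincar\'e inequalities on the $U_i$ and Lemma \ref{compact}, 1) give
\[
\|u^0-\bar v\|_{W^{1,p}(U')}\le C\|\nabla u^0\|_{L^p(U')}\le C\Big(\|\nabla R_j'(\chi f)\|_{L^p(U')}+\sum_i|\nu_i|\Big).
\]
On $M$, the function $\hat u=\chi u^0+(1-\chi)\bar v$ satisfies
\[
(\lambda+\Delta)(u-\hat u)=(1-\chi^2)f-\lambda\bar v(1-\chi)-[\Delta,\chi](u^0-\bar v).
\]
The right-hand side is supported in $U$. Since $M$ is connected, Lemma \ref{compact}, 2) applies to $u-\hat u$, and the assertion follows.

3) Let $\mu_i=\int_{M_i}e$ and $\sigma=\sum_i\mu_i$. The function $(1-\chi)(u-u_U)$ has compact support in $M$, so its Laplacian has integral zero. Hence
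\begin{equation}\label{conserv}
\int[\Delta,\chi](u-u_U)=\int_M(1-\chi)\Delta u,
\end{equation}
and therefore $|\sigma|\le C\|f\|_p$. We pair the identity in 1) with $\theta_i$ and use Lemma \ref{compact}, 1). This gives
\[
u_U=v_i+\langle e,R_j'\theta_i\rangle=v_i+g_i\mu_i+O(\epsilon).
\]
Averaging over $i$ with the weights $1/g_i$, we get $u_U=\bar v+\sigma/\sum_lg_l^{-1}+O(\epsilon)$. Comparison of the two formulas yields
\[
\mu_i=\nu_i+\beta_i+O(\epsilon/g_i),\qquad \beta_i:=\frac{\sigma\,g_i^{-1}}{\sum_lg_l^{-1}}.
\]
On $M_i$ we have $\tilde u=R_j'(\chi f)+\mu_iR_j'\theta_i+R_j'(e-\mu_i\theta_i)$, and $e-\mu_i\theta_i$ has integral zero there. We conclude by the two estimates of Lemma \ref{compact}, 3).
\end{proof}

Suppose that every $M_i$ satisfies $(R_p)$. Given a family $(f_j)_{j\ge0}$ in $L^p(M)$, we apply the lemma to each $f_j$ and put $E:=\|(2^{-j}\epsilon_j)\|_{\ell^r}$. The fields $\nabla u_j$ and $\nabla\tilde u_j$ coincide outside $U$, and their $L^p$-norms on $U$ and $U'$ are at most $C\epsilon_j$. The terms containing $\beta_i$ are handled by \eqref{beta}. We obtain
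\begin{equation}\label{key}
\big|\cN_r(T_jf_j)-\cN_r(S_j(\chi f_j))\big|\le\cN_r(T_j'(\chi f_j))+CE+C\sup_j\|f_j\|_p.
\end{equation}

\begin{proposition}\label{suff}
If every $M_i$ satisfies $(R_p)$ and $(A_s)$ holds, then $M$ satisfies $(P_r)$.
\end{proposition}

\begin{proof}
By Proposition \ref{dyadic} and Lemma \ref{high}, it suffices to bound $\cN_r(T_jf_j)$ for families $(f_j)_{j\ge0}$ with $\cN_2(f_j)\le1$. The numbers $x_j=\|f_j\|_p$ then satisfy $\sum x_j^p\le1$, and
\[
2^{-j}|\nu_{i,j}(\chi f_j)|\le\sum_{l\ne i}w_{il}\,(b_i+b_l)\,x_j.
\]
We use the weighted Hardy inequality \cite{Muc} in $\ell^{p/r}$. It states that for non-negative sequences,
\[
\sum_{j\geq 0}\alpha_j^p\Big(\sum_{m\ge j}B_m^rx_m^r\Big)^{p/r}\le C\sup_J\Big(\|(\alpha_j)_{j\le J}\|_{\ell^p}\|(B_j)_{j\ge J}\|_{\ell^s}\Big)^p\sum_jx_j^p.
\]
In view of \eqref{Adisc}, we get for every $i$
\begin{equation}\label{hardy}
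\sum_{j\ge0}a_i(4^j)^p\Big(\sum_{m\ge j}|2^{-m}\nu_{i,m}(\chi f_m)|^r\Big)^{p/r}\le C.
\end{equation}
Hence $\cN_r(S_j(\chi f_j))\le C$ by Proposition \ref{wolff}. Proposition \ref{dyadic} on the $M_i$ gives $\cN_r(T_j'(\chi f_j))\le C$. Finally, $E\le C$ by Lemma \ref{param}, 2), Lemma \ref{local} on the $M_i$ and the term $j=0$ of \eqref{hardy}. The result follows from \eqref{key}.
\end{proof}

\section{Lower bounds}

We now show that $(A_s)$ is necessary. For this we need lower estimates for $S_j$.

\begin{lemma}\label{low}
Let $X,\theta,a$ be as in Section \ref{sec-prel}, and set $D_J:=\|\psi_J(\Delta)\theta\|_p$ for $J\ge0$.\\
1) For all non-negative families $\nu=(\nu_j)_{j\ge J}$, we have $D_J\|\nu\|_{\ell^r}\le C\,\cN_r(\nu_j\nabla R_j\theta)$.\\
2) There is a constant $C_0$ such that for all $n\ge J$,
\[
\Big(\sum_{j=0}^Ja(4^j)^p\Big)^{1/p}\le C_0D_n+2^{J+1-n}a(4^n).
\]
\end{lemma}

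\begin{proof}
1) By \eqref{CD}, and by the Khintchine inequality if $r=2$, it is enough to prove the estimate with $\psi_j(\Delta)\theta$ in place of $\nabla R_j\theta$. For $j\ge J$ we have $|\psi_J/\psi_j|\le1$ on $\Sigma$, so the operators $(\psi_J/\psi_j)(\Delta)$ form an $\mathcal R$-bounded set. This settles the cases $r=2$ and $r=p$. For fixed $z\in\Sigma$, the numbers $\psi_j(z)$ lie in a common sector of opening $\omega$. Hence $|\sum_j\nu_j\psi_j|\ge c\|\nu\|_{\ell^1}|\psi_J|$, and the functional calculus gives the case $r=1$.

2) The functions $R_j\theta$ are non-negative, so the left-hand side is at most $\|\sum_{j=0}^J2^{-j}R_j\theta\|_p$. Writing $\theta=(\Delta+4^{-n})R_n\theta$, we have
\[
\sum_{j=0}^J2^{-j}R_j\theta=\Big(\sum_{j=0}^J2^{-j}\psi_j(\Delta)\Big)\psi_n(\Delta)\theta+4^{-n}\sum_{j=0}^J2^{-j}R_jR_n\theta.
\]
We conclude by \eqref{psi} and $\|R_j\|_{p\to p}\le4^j$.
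\end{proof}

\begin{proposition}\label{nec}
If every $M_i$ satisfies $(R_p)$ and $M$ satisfies $(P_r)$, then $(A_s)$ holds.
\end{proposition}

\begin{proof}
Fix $i\ne l$ and $J\ge0$. Let $I$ be a finite set of integers $j\ge J$, reduced to one point if $r=p$. Let $f\ge0$ be supported in $M_l$, with $\|f\|_p=1$. We apply \eqref{key} with $f_j=\chi f$ for $j\in I$. By Proposition \ref{dyadic}, the quantities $\cN_r(T_jf_j)$ and $\cN_r(T_j'(\chi f_j))$ are bounded. So is $E$, by Lemma \ref{local} on $M$. Hence $\cN_r(S_j(\chi^2f))\le C$.

The function $(1-\chi^2)f$ is supported in $U_l$. Lemma \ref{compact}, 1) and the inequality $w_{il}\le\min(g_i^{-1},g_l^{-1})$ show that its currents \eqref{flux} are bounded uniformly in $j$. By \eqref{beta} we conclude that $\cN_r((S_jf)_{j\in I})\le C$.

Put $\phi_j=2^{-j}w_{il}R_j'\theta_l\ge0$. On $M_i$, the field $S_jf$ equals $\langle\phi_j,f\rangle\nabla R_j'\theta_i$. On $M_l$, the field $-S_jf$ is a multiple of $\nabla R_j'\theta_l$ with coefficient at least $\langle\phi_j,f\rangle$. Let $X$ be either $M_i$ or $M_l$, and let $a,g,D_J$ refer to $X$. Lemma \ref{low}, 1) gives
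\[
D_J\,\big\|(\langle\phi_j,f\rangle)_{j\in I}\big\|_{\ell^r}\le C.
\]
We claim that the numbers $B_j:=\|\phi_j\|_q=(w_{il}b_l)(4^j)$ satisfy
\begin{equation}\label{DB}
D_J\,\|(B_j)_{j\ge J}\|_{\ell^s}\le C.
\end{equation}
For $r=p$ it suffices to take the supremum over $f$. For $r=1,2$, let $(y_j)_{j\in I}$ be a non-negative element of the unit ball of $\ell^{r'}$. By positivity and duality,
\[
D_J\Big(\sum_jy_j^qB_j^q\Big)^{1/q}\le D_J\Big\|\sum_jy_j\phi_j\Big\|_q\le C.
\]
Since $\frac1q=\frac1{r'}+\frac1s$, the supremum over $(y_j)$ and $I$ gives \eqref{DB}.

It remains to replace $D_J$ by $\Lambda:=(\sum_{j=0}^Ja(4^j)^p)^{1/p}$. By Lemma \ref{compact}, 1), for every $n\ge0$,
\[
a(4^n)B_n\le C\,\big(w_{il}\,g^{1/q}g_l^{1/p}\big)(4^n)\le C.
\]
Let $n_0$ be the least $n\ge J$ with $\Lambda\le2C_0D_n$, and $n_0=\infty$ if there is none. For $J\le n<n_0$, Lemma \ref{low}, 2) gives $\Lambda\le2^{J+2-n}a(4^n)$, whence $\Lambda B_n\le C2^{J-n}$. If $n_0<\infty$, then \eqref{DB} with $n_0$ in place of $J$ gives $\Lambda\|(B_n)_{n\ge n_0}\|_{\ell^s}\le C$. Thus $\Lambda\|(B_n)_{n\ge J}\|_{\ell^s}\le C$. Taking both choices of $X$ and exchanging $i$ and $l$, we obtain \eqref{Adisc}.
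\end{proof}

\section{From the connected sum to its summands}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{cut}
If $M$ satisfies $(R_p)$, then so does every $M_l$.
\end{proposition}

\begin{proof}
Let $(f_j)_{j\ge0}$ be a family in $L^p(M_l)$ with $\cN_2(f_j)\le1$. Put $x_j=\|f_j\|_p$, $h_j=R_j'f_j$ and $c_j=\langle h_j,\theta_l\rangle$. By Proposition \ref{dyadic} and Lemma \ref{high}, we have to show that $\|\sum_j2^{-j}\nabla h_j\|_p\le C$.

We begin with the estimate on $U_l$. Apply Lemma \ref{param}, 1) to $\chi f_j$. On $M_l$ it gives $h_j=\tilde u_j+R_j'((1-\chi^2)f_j-e_j)$. By Lemma \ref{compact}, 2) on $M_l$, we have $\|\nabla h_j\|_{L^p(U_l)}\le C\epsilon_j$. Lemma \ref{local} on $M$ then yields
\begin{equation}\label{loc2}
\sum_j2^{-j}\|h_j-c_j\|_{W^{1,p}(U_l)}\le C.
\end{equation}

Let $\chi_l\in C^\infty(M)$ be equal to $\chi$ on $M_l\setminus K_l$ and to $0$ elsewhere. It remains to bound in $L^p(M)$ the field
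\[
Z:=\sum_j2^{-j}\nabla\big(\chi_l(h_j-c_j)\big).
\]
Set $e_j'=[\Delta,\chi_l](h_j-c_j)$ and $\kappa_j=R_j\Delta\chi_l$. On $M$ we have $\chi_lh_j=R_j(\chi_lf_j+e_j')+c_j\kappa_j$, so
\[
Z=\sum_jT_j(\chi_lf_j)+\sum_jT_je_j'-Z_0,\qquad Z_0:=\sum_j2^{-j}c_j\nabla(\chi_l-\kappa_j).
\]
The first sum is bounded by Proposition \ref{dyadic}. As in \eqref{conserv}, the numbers $\int e_j'=\int_{M_l}(1-\chi)\Delta h_j$ are bounded. We subtract from $e_j'$ the function $(\int e'_j)\,\theta$, where $\theta\in C_c^\infty(U)$ has integral $1$. Then \eqref{beta}, Lemma \ref{compact}, 3) and \eqref{loc2} bound the second sum. Hence
\begin{equation}\label{ZZ}
\|Z+Z_0\|_p\le C.
\end{equation}

We next estimate $\kappa_j$. It is the minimizer over $W^{1,2}(M)$ of
\[
\kappa\mapsto\|\nabla(\chi_l-\kappa)\|_2^2+4^{-j}\|\kappa\|_2^2.
\]
Truncating $\chi_l-\kappa$ at the levels $0$ and $1$ does not increase this functional, so $|\kappa_j|\le1$. The function $\phi=R'_j\theta_l/g_l$ satisfies $\|\nabla\phi\|_2^2+4^{-j}\|\phi\|_2^2=1/g_l$, and $|1-\phi|\le C/g_l$ on $U_l$ by Lemma \ref{compact}, 1). Taking $\kappa=\chi_l\phi$, we see that the minimum is at most $C/g_l$. With $W_j:=4^j/g_l(4^j)$, it follows that
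\begin{equation}\label{kappa}
\|\kappa_j\|_\alpha\le C\,W_j^{1/\alpha}\qquad(2\le\alpha\le\infty).
\end{equation}
Note that $W_j\le W_{j+1}\le4W_j$, and that $|c_j|\le\|R_j'\theta_l\|_q\,x_j\le C4^jW_j^{-1/p}x_j$. Hence the partial sums $\sigma_m=\sum_{j\le m}2^{-j}c_j$ satisfy
\[
|\sigma_m|\le C\,2^mW_m^{-1/p}y_m,\qquad y_m:=\sum_{j\le m}2^{-(m-j)(1-2/p)}x_j.
\]
Since $p>2$, we have $\|y\|_{\ell^p}\le C$.

For large $N$, the number $\sigma:=\sigma_N$ does not depend on $N$, and summation by parts gives
\begin{equation}\label{abel}
Z_0-\sigma\nabla(\chi_l-\kappa_N)=\nabla\sum_{0\le m<N}\sigma_m(\kappa_{m+1}-\kappa_m).
\end{equation}
For $n\in\ZZ$ let $I_n=\{0\le m<N:2^n\le W_m<2^{n+1}\}$. When this set is not empty, put $m_n=\max I_n$ and $y_n^*=\max_{I_n}y_m$. Since $\Delta\chi_l=(4^{-m_n}+\Delta)\kappa_{m_n}$, we have
\[
H_n:=\Delta^{1/2}\sum_{m\in I_n}\sigma_m(\kappa_{m+1}-\kappa_m)=F_n(\Delta)\kappa_{m_n},
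\]
where $F_n(z)=\sum_{m\in I_n}\sigma_m(\psi_{m+1}-\psi_m)(z)\,(4^{-m_n}+z)$. By \eqref{psi},
\[
|F_n(z)|\le C\sum_{m\in I_n}2^{-m}|\sigma_m|\frac{|4^mz|^{1/2}}{1+|4^mz|}\le C\,2^{-n/p}y_n^*.
\]
Together with \eqref{kappa}, this gives $\|H_n\|_\alpha\le C\,2^{n/\alpha-n/p}y_n^*$ for $\alpha=2$ and $\alpha=2p$. The $J$-method description of $L^p$ as a real interpolation space between $L^2$ and $L^{2p}$ (see \cite[Chapters 3 and 5]{BL}) yields $\|\sum_nH_n\|_p\le C\|y^*\|_{\ell^p}\le C$. By $(R_p)$, the field \eqref{abel} is therefore bounded in $L^p$, uniformly in $N$.

As $N\to\infty$, the field $\nabla\kappa_N$ converges in $L^2$ to the orthogonal projection of $\nabla\chi_l$ onto the closure of $\nabla W^{1,2}(M)$. Let $\Xi$ be the limit of $\nabla(\chi_l-\kappa_N)$. By \eqref{ZZ} and Fatou's lemma,
\[
\|Z+\sigma\Xi\|_p\le C.
\]
The field $\Xi$ does not depend on $(f_j)$. It belongs to $L^p$ by Lemma \ref{compact}, 3), because $\int\Delta\chi_l=0$. Moreover $\|\Xi\|_2^2=\int\Xi\cdot\nabla\chi_l$, so $\Xi$ vanishes on $U$ only if it vanishes identically. Hence $\|\Xi\|_p\le C\|\Xi\|_{L^p(U)}$. By \eqref{loc2}, $Z$ is bounded in $L^p(U)$. Therefore $\sigma\Xi$ is bounded in $L^p(U)$, hence in $L^p(M)$, and so is $Z$.
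\end{proof}

\section{Examples and counter-examples}\label{sec-ex}

\noindent\underline{\it Compact perturbations.}

\smallskip
For $k=1$ the condition $(A_s)$ is empty, and Theorem \ref{main} gives the following.

\begin{corollary}
Let $M$ and $M_1$ be connected complete manifolds which are isometric outside smooth compact domains. Then $M$ satisfies $(R_p)$ if and only if $M_1$ does.
\end{corollary}

\noindent\underline{\it Non-parabolic summands.}

\smallskip
A manifold $X$ is non-parabolic if it has a finite Green function, that is, if $g$ is bounded. It is $p$-hyperbolic if $\|u\|_{L^p(U)}\le C_U\|\nabla u\|_p$ for all $u\in C_c^\infty(X)$ and all relatively compact $U$. By the local Poincar\'e inequality, this amounts to
\begin{equation}\label{hyp}
|\langle u,\theta\rangle|\le C\,\|\nabla u\|_p\qquad\forall u\in C_c^\infty(X).
\end{equation}

\begin{corollary}\label{nonpar}
Suppose that $k\ge2$ and that every $M_i$ is non-parabolic. Then $(A_s)$ holds if and only if $b_i\in L^s((1,\infty),\frac{dt}t)$ for all $i$. Moreover, $M$ satisfies $(R_p)$ if and only if every $M_i$ satisfies $(R_p)$ and is $p$-hyperbolic.
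\end{corollary}

\begin{proof}
Here $w_{il}\approx1$, and $a_i(t)\le Ct^{1/p-1/2}$ by Lemma \ref{compact}, 1). This gives the first assertion. For the second one we must check that, on a non-parabolic manifold with $(R_p)$, the inequality \eqref{hyp} is equivalent to $\sum_{j\ge0}b(4^j)^q<\infty$.

By completeness, \eqref{hyp} extends to $W^{1,p}$. We apply it to $u=\sum_{j=0}^n2^{-j}R_jf$ and use \eqref{beta}. This gives $\|\sum_{j=0}^n2^{-j}R_j\theta\|_q\le C$, and the series converges by positivity.

Conversely, the volume is infinite. As in the proof of Proposition \ref{dyadic}, every $u\in C_c^\infty$ can be written as $\sum_{j\in\ZZ}2^{-j}R_jf_j$, with $\sum_j\|f_j\|_p^p\le C\|\Delta^{1/2}u\|_p^p$. Then $|\langle u,\theta\rangle|\le\sum_jb(4^j)\|f_j\|_p$, and $b(4^j)\le2^j\|\theta\|_q$ for $j<0$. H\"older's inequality and \eqref{CD} give \eqref{hyp}.
\end{proof}

\noindent\underline{\it Summands with non-negative Ricci curvature.}

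\smallskip
Such manifolds satisfy $(R_p)$ for all $p$, by a theorem of D.~Bakry \cite{Bak}. Let $V(\rho)$ be the volume of the ball of radius $\rho$ about a fixed point. By the Li-Yau estimates \cite{LY}, $e^{-\tau\Delta}\theta\le C/V(\sqrt{1+\tau})$, and for $\tau\ge1$ the reverse inequality holds on the ball of radius $\sqrt\tau$ and on $\operatorname{supp}\theta$. Taking Laplace transforms, we obtain for $t\ge1$ and $1<\alpha<\infty$
\begin{equation}\label{LY}
\begin{gathered}
c\,V(\sqrt t)^{-1/\alpha'}\le\|(I+t\Delta)^{-1}\theta\|_\alpha\le\frac Ct\int_0^tV(\sqrt{1+\tau})^{-1/\alpha'}d\tau,\\
g(t)\approx\int_0^t\frac{d\tau}{V(\sqrt{1+\tau})}.
\end{gathered}
\end{equation}

\medskip
- {\it Power growth.} Let $k\ge2$ and $V_i(\rho)\approx\rho^{n_i}$ for $\rho\ge1$, with real exponents $n_1\ge\dots\ge n_k\ge1$. For $p>2$, each of $(R_p)$ and $(H_p)$ holds on $M$ if and only if
\[
p<\min_{l\ge2}\ \max\Big(n_l,\frac{n_l}{n_l-1}\Big).
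\]
Indeed, $w_{il}\le1/g_l\approx w_{1l}$, and the bounds in \eqref{LY} decrease as the exponent increases. It is therefore enough to test the pair $(a_l,b_l/g_l)$ for each $l\ge2$. Write $\rho=\sqrt t$ and let $s<\infty$. If $n_l>2$, the condition reduces to $b_l\in L^s(\frac{dt}t)$, that is, $p<n_l$. If $n_l=2$, then $b_l/g_l\approx\rho^{1-2/p}/\log\rho$ is unbounded. If $n_l<2$, then $a_l\approx\rho^{1-n_l/q}$ and $b_l/g_l\approx1/a_l$, so the condition is $n_l<q$.

This range agrees with those found in \cite{CCH,HS19,HNS,BS} for product ends, and in \cite{HS09} for one-dimensional models.

\medskip
- {\it Logarithmic corrections.} We can now separate the three properties.

\begin{theorem}\label{counter}
Let $p\in(2,\infty)$, let $d>p$ be an integer and let $\gamma\in\RR$. There is a complete manifold $M$ of dimension $d$, with non-negative sectional curvature outside a compact set, on which
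\[
(R_p)\iff\gamma>p-1,\qquad (H_p)\iff\gamma>\frac p2-1,\qquad (G_p)\iff\gamma\ge0.
\]
In particular, for $\frac p2-1<\gamma\le p-1$, the Littlewood-Paley-Stein functional is bounded on $L^p(M)$ and $\{\sqrt t\,\nabla e^{-t\Delta},\ t>0\}$ is $\mathcal R$-bounded on $L^p(M)$, but the Riesz transform is unbounded on $L^p(M)$.
\end{theorem}

\begin{proof}
Choose a smooth function $h$ on $[0,\infty)$ with $h(0)=0$, such that $h'$ is positive and non-increasing, $h'=1$ near $0$, and
\[
h'(\rho)=\rho^{\frac{p-d}{d-1}}(\log\rho)^{\frac\gamma{d-1}}\qquad\text{for large }\rho.
\]
Let $X$ be $\RR^d$ with the metric $d\rho^2+h(\rho)^2g_{S^{d-1}}$. Its sectional curvatures lie between $-h''/h$ and $(1-h'^2)/h^2$, so they are non-negative. For large $\rho$ we have $h(\rho)\approx\rho h'(\rho)$, and hence $V(\rho)\approx\rho^p(\log\rho)^\gamma$. By \eqref{LY}, $X$ is non-parabolic and
\[
b(t)\approx\sqrt t\;V(\sqrt t)^{-1/p}\approx(\log t)^{-\gamma/p}\qquad(t\ge2).
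\]
Let $M=X\#X$. By Corollary \ref{nonpar}, $(A_s)$ holds for finite $s$ if and only if $\gamma s>p$, and $(A_\infty)$ holds if and only if $\gamma\ge0$. We conclude by Theorem \ref{main}.
\end{proof}

The same computation shows that on these manifolds all three properties hold for exponents in $(2,p)$ and fail for exponents above $p$.

\end{document}
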